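\documentclass[a4paper, 12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Persistence probabilities of the planar Ising model at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that a given spin of the two-dimensional Ising model has not flipped by time $T$ after a quench to zero temperature. A power law in $T$ has been predicted since 1994, but the rigorous results give convergence to zero without a rate. For Glauber dynamics on the square lattice, we prove the upper bound $C(\log T)^{-\kappa}$. It holds for all symmetric, positively associated initial laws with polynomially decaying covariances, including the critical Ising measure.

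For the dynamics on the triangular lattice in which domain walls cannot reconnect, we prove a polynomial bound: starting from independent fair spins, the persistence probability is at most $T^{-5/197+o(1)}$.
\end{abstract}

\section{Introduction}
A persistence probability is the probability $p(T)$ that a stochastic process stays on one side of a given level up to time $T$. In many models one expects
\begin{equation}\label{eq:powerlaw}
p(T)=T^{-\theta+o(1)},\qquad T\to\infty,
\end{equation}
with a persistence exponent $\theta\in(0,\infty)$; see \cite{BMS} for the physics literature and \cite{AS} for the mathematical one. Outside the Markovian setting, proofs of \eqref{eq:powerlaw} mostly rest on self-similarity or on stationary increments. Aurzada, Kilian and S\"onmez \cite{AKS} treat Gaussian processes that may have neither property, by comparing them with a dominant self-similar summand. Their physical motivation is the relaxation of a large system from a disordered initial state. The basic example of such a system is neither Gaussian nor self-similar, and it is the subject of this paper.

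In the zero-temperature Glauber dynamics of the Ising model, each spin repeatedly adopts the sign of the majority of its neighbours, and ties are broken at random. Derrida, Bray and Godr\`eche \cite{DBG} and Stauffer \cite{Stauffer} observed that, starting from independent fair spins, the fraction $p(T)$ of spins that have never flipped follows \eqref{eq:powerlaw}. In dimension one, the model is exactly solvable and $\theta=3/8$, see \cite{DHP}. In dimension two, simulations on the square and triangular lattices give $\theta=0.199(2)$, see \cite{BCP}, in agreement with an experiment on liquid crystals \cite{Yurke}. Much less has been proved. Nanda, Newman and Stein \cite{NNS} showed that every spin of $\Z^2$ flips infinitely often, so that $p(T)\to0$. Their argument is by contradiction and ergodicity, and its refinements in \cite{CDN} and \cite{DKNS} are qualitative as well. To our knowledge, no rate of decay has been published. Power laws in dimension two are known for the heat equation with Gaussian initial data \cite{DM}, which serves as a linear approximation of the model.

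The purpose of this paper is to prove such rates. For Glauber dynamics on $\Z^2$ we show that $p(T)\le C(\log T)^{-\kappa}$ for some $\kappa>0$. This falls short of \eqref{eq:powerlaw}, which remains open. We do obtain a polynomial upper bound, with an explicit exponent, for the dynamics on the triangular lattice in which the flips that would merge or split clusters are suppressed.

Both results come from an entropy production estimate, which shows that small clusters are polynomially rare at large times. The use of entropy production in interacting particle systems goes back to \cite{Holley} and \cite{GPV}. At zero temperature the dynamics is not reversible, and we control its irreversible part by the energy argument of \cite{NNS}. The outcome is a quantitative form of the growth of clusters established in \cite{CDN}. We combine it with two results on planar percolation: the crossing theorem of K\"ohler-Schindler and Tassion \cite{KST} and the one-arm exponent of Lawler, Schramm and Werner \cite{LSW}.

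Section~\ref{sec:result} defines the two dynamics and states the theorems. Section~\ref{sec:corollaries} applies them to specific initial laws, to finite systems and to the number of flips. The proofs are in Section~\ref{sec:proof}.

\section{Main results}\label{sec:result}
We realize both lattices on the vertex set $\Z^2$. In the square lattice, the neighbours of $x$ are $x\pm(1,0)$ and $x\pm(0,1)$. In the triangular lattice, $x\pm(1,1)$ are neighbours as well. The degree is denoted by $2m$, so that $m=2$ or $m=3$. We write $|x|$ for the maximum norm and $B_n:=\{x\in\Z^2:|x|\le n\}$.

For a configuration $\sigma\in\{-1,+1\}^{\Z^2}$, let $k_x(\sigma)$ be the number of neighbours of $x$ that disagree with $x$, and let $\sigma^x$ be the configuration obtained by flipping the spin at $x$. A \emph{cluster} is a maximal connected set of sites with equal spins. Fix $\alpha\in(0,1]$ and set
\begin{equation}\label{eq:rates}
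c(x,\sigma):=\begin{cases}0,&k_x(\sigma)<m,\\ \alpha,&k_x(\sigma)=m,\\ 1,&k_x(\sigma)>m.\end{cases}
\end{equation}
By \emph{Glauber dynamics} we mean the Markov process $(\sigma_t)_{t\ge0}$ on the square lattice in which the spin at $x$ flips at rate $c(x,\sigma_t)$. The heat-bath rule corresponds to $\alpha=1/2$ and the Metropolis rule to $\alpha=1$. The persistence probabilities are
\begin{equation*}
p(S,T):=\Prob\big(\sigma_t(0)=\sigma_S(0)\text{ for all }t\in[S,T]\big),\qquad p(T):=p(0,T).
\end{equation*}

We call a law on configurations \emph{symmetric} if it is invariant under the translations, rotations and reflections of the square lattice and under $\sigma\mapsto-\sigma$. It is \emph{positively associated} if any two bounded increasing functions have non-negative covariance.

\begin{theorem}\label{thm:glauber}
Consider Glauber dynamics with a symmetric, positively associated initial law. Assume that, for some $\gamma\in(0,1]$ and $C_0<\infty$,
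\begin{equation}\label{eq:decay}
\E[\sigma_0(0)\sigma_0(x)]\le C_0|x|^{-\gamma},\qquad x\ne0.
\end{equation}
Then there are $\kappa>0$, depending only on $\gamma$, and $C<\infty$ such that
\begin{equation*}
p(S,T)\le C\left(\frac{\log S}{\log T}\right)^{\kappa},\qquad 2\le S\le T.
\end{equation*}
In particular, $p(T)\le C(\log T)^{-\kappa}$ for $T\ge2$.
\end{theorem}

We turn to the triangular lattice, where the six neighbours of a site form a cycle. Call $x$ \emph{simple} in $\sigma$ if the neighbours that disagree with $x$ form a connected (possibly empty) subset of this cycle. In the \emph{non-reconnecting dynamics}, simple sites flip at the rates \eqref{eq:rates} and all other sites do not flip. Domain walls then move and disappear as usual, but they are never cut and rejoined. Since being simple does not depend on $\sigma(x)$, this is again the zero-temperature limit of a dynamics that is reversible for the Ising model. A constraint of this kind was imposed on a single droplet in \cite{CSS}; see also \cite{BO}.

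\begin{theorem}\label{thm:simple}
Consider the non-reconnecting dynamics with a translation invariant initial law, and let $K$ be the cluster of the origin in $\sigma_0$. There is a constant $C$, depending only on $\alpha$, such that
\begin{equation}\label{eq:armbound}
p(T)\le\Prob(K\not\subseteq B_n)+\frac{C\,n^4\log T}{T},\qquad n\ge1,\ T\ge3.
\end{equation}
If the initial spins are independent and fair, then
\begin{equation*}
p(T)\le T^{-5/197+o(1)},\qquad T\to\infty.
\end{equation*}
\end{theorem}

The idea that the geometry of the initial clusters bounds the persistence exponent appears as a heuristic in \cite[Section~3.2]{BCP}. The value $5/197$ is not expected to be optimal, and we do not prove that an exponent exists.

The two bounds differ for the following reason. Without reconnections, a finite cluster stays confined forever, so the origin can only persist if its initial cluster is large. Under Glauber dynamics a cluster can escape by merging with others. We then argue through a sequence of almost independent observation times, and we can only establish their near-independence when each time is a fixed power of the previous one.

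\section{Quenches from equilibrium and further corollaries}\label{sec:corollaries}
\paragraph{Quenches from equilibrium.}
For inverse temperature $0\le\beta\le\beta_c$, the zero-field Ising model on $\Z^2$ has a unique Gibbs measure, which is therefore symmetric. The case $\beta=0$ is that of independent fair spins. This measure is positively associated by the FKG inequality. Its covariances increase with $\beta$ and are $O(|x|^{-1/4})$ at $\beta_c$, see \cite{McCoyWu}. Theorem~\ref{thm:glauber} thus covers both quenches simulated in \cite{BCP}, from infinite and from critical temperature.

\begin{corollary}
There is an absolute constant $\kappa>0$ such that Glauber dynamics started from the Ising measure at any $\beta\in[0,\beta_c]$ satisfies $p(T)=O((\log T)^{-\kappa})$.
\end{corollary}

\paragraph{Gaussian initial data.}
A Gaussian field with non-negative covariances is positively associated \cite{Pitt}, and hence so is its sign. The signs of two centred Gaussian variables with correlation $\rho\ge0$ have covariance $\frac2\pi\arcsin\rho\le\rho$. This gives the next statement.

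\begin{corollary}
Let $(X_x)_{x\in\Z^2}$ be a centred stationary Gaussian field with positive variance. Assume that its covariance function is non-negative, invariant under the lattice symmetries and $O(|x|^{-\gamma})$ for some $\gamma>0$. Then Glauber dynamics started from $\sigma_0=\sgn X$ satisfies $p(T)=O((\log T)^{-\kappa})$ for some $\kappa>0$.
\end{corollary}

An example is mixed fractional noise, that is, the field of increments over unit squares of the sum of a Brownian sheet and an independent fractional Brownian sheet with Hurst parameters $(H,H)$, where $1/2<H<1$.

\paragraph{Finite systems.}
Let $p_\infty(L)$ be the expected fraction of spins that never flip when the dynamics is run on the torus $(\Z/L\Z)^2$ from independent fair spins. With $r:=\lfloor(L-1)/2\rfloor$, Lemma~\ref{lem:speed} below gives $p_\infty(L)\le p(r/50)+e^{-r}$, and we obtain the following.

\begin{corollary}
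As $L\to\infty$, we have $p_\infty(L)=O((\log L)^{-\kappa})$ for Glauber dynamics and $p_\infty(L)\le L^{-5/197+o(1)}$ for the non-reconnecting dynamics.
\end{corollary}

\paragraph{The number of flips.}
The proof of Theorem~\ref{thm:glauber} also gives an almost sure rate in the theorem of Nanda, Newman and Stein. The details are at the end of Section~\ref{sec:proof}.

\begin{corollary}\label{cor:flips}
Under the assumptions of Theorem~\ref{thm:glauber}, there is a constant $c>0$ such that, almost surely, the spin at the origin flips at least $c\log\log T$ times in $[0,T]$ for all large $T$.
\end{corollary}

\section{Proofs of the main results}\label{sec:proof}
The main idea is the following. Flips that lower the energy are rare at large times, because the energy per site is bounded. Flips that preserve the energy leave the law of $\sigma_t$ almost invariant, because the entropy per site is bounded. Near any finite cluster, a short sequence of flips of the second kind leads to one of the first kind. Hence small clusters are rare. This proves Theorem~\ref{thm:simple} almost directly. For Theorem~\ref{thm:glauber}, it implies that a large box has constant sign with probability bounded below, and such a box removes a fixed proportion of the spins that have persisted so far.

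Throughout, $C$ denotes a finite constant that may change from line to line and depends at most on $\alpha$, $\gamma$ and $C_0$. Lemmas~\ref{lem:speed}--\ref{lem:clusters} concern both dynamics.

We use the graphical construction. Each site carries an independent Poisson clock of rate one, each ring carries an independent uniform mark in $[0,1]$, and the spin flips at a ring if the mark is smaller than its current flip rate. We first record the standard bound on the speed of propagation.

\begin{lemma}\label{lem:speed}
Let $s>0$ and let $r\ge50s$ be an integer. Suppose that two spin processes have the same initial spins in $x+B_r$ and are updated in $x+B_{r-1}$ by the same rule, clocks and marks. Then, with probability at least $1-e^{-r}$, they agree at $x$ throughout $[0,s]$.
\end{lemma}
\begin{proof}
The first disagreement of the two processes at a site of $x+B_{r-1}$ occurs at a ring of its clock, and it is preceded by a disagreement at a neighbour. So a disagreement at $x$ by time $s$ yields a path $x=x_0,x_1,\dots,x_{r-1}$ whose clocks ring at times $s\ge t_0>\dots>t_{r-1}$. The expected number of such paths is at most $6^rs^r/r!\le(6es/r)^r\le e^{-r}$.
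\end{proof}

Call a site $x$ with positive flip rate \emph{neutral} if $k_x=m$ and \emph{unstable} if $k_x>m$. Neutral sites flip at rate $\alpha$ and unstable sites at rate $1$. For both dynamics, $x$ is neutral in $\sigma$ if and only if it is neutral in $\sigma^x$.

For the next lemma, we run the dynamics on a torus with $N=L^2$ sites, $L\ge3$. Let $\mu_t$ be its law at time $t$, and define
\begin{align*}
a(t)&:=\frac1N\sum_x\mu_t(x\text{ is unstable}),\\
D(t)&:=\frac1N\sum_x\ \sum_{\sigma:\,x\text{ neutral}}\Big(\sqrt{\mu_t(\sigma)}-\sqrt{\mu_t(\sigma^x)}\Big)^2.
\end{align*}

\begin{lemma}\label{lem:entropy}
For every initial law on the torus and every $T\ge3$,
\begin{equation*}
\int_0^T\big(a(t)+D(t)\big)\dd t\le\frac{4\log T}{\alpha}.
\end{equation*}
\end{lemma}
\begin{proof}
The number of edges with disagreeing endpoints is at most $mN$. It is unchanged when a neutral site flips, and it drops by at least two when an unstable site flips. Therefore
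\begin{equation}\label{eq:energy}
\int_0^\infty a(t)\dd t\le\frac m2\le\frac32.
\end{equation}
By continuity in $\mu_0$, we may assume that $\mu_0$, and thus every $\mu_t$, has full support. The function $H(t):=\sum_\sigma\mu_t(\sigma)\log\mu_t(\sigma)$ takes values in $[-N\log2,0]$ and satisfies
\begin{equation*}
H'(t)=\alpha\sum_x\sum_{\sigma:\,x\text{ neutral}}\mu_t(\sigma)\log\frac{\mu_t(\sigma^x)}{\mu_t(\sigma)}+\sum_x\sum_{\sigma:\,x\text{ unstable}}\mu_t(\sigma)\log\frac{\mu_t(\sigma^x)}{\mu_t(\sigma)}.
\end{equation*}
In the first term, we symmetrize under $\sigma\mapsto\sigma^x$ and use $(u-v)\log(u/v)\ge4(\sqrt u-\sqrt v)^2$. This bounds the term by $-2\alpha ND(t)$. In the second term, we use $\log u\le\log T+u/T$, which bounds it by $Na(t)\log T+N/T$. Integrating over $[0,T]$ and applying \eqref{eq:energy}, we find
\begin{equation*}
2\alpha\int_0^TD(t)\dd t\le\log2+1+\frac32\log T.
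\end{equation*}
Together with \eqref{eq:energy}, $\alpha\le1$ and $\log T\ge1$, this proves the claim.
\end{proof}

We now return to the infinite lattice. Let $F_n$ be the set of configurations that have a cluster contained in $B_n$.

\begin{lemma}\label{lem:clusters}
There is a constant $C$, depending only on $\alpha$, such that for every translation invariant initial law,
\begin{equation*}
\int_0^T\Prob(\sigma_t\in F_n)\dd t\le C\,n^4\log T,\qquad n\ge1,\ T\ge3.
\end{equation*}
\end{lemma}
\begin{proof}
A \emph{cap} of length $\ell$ is a horizontal interval of $\ell$ sites with equal spins, such that all neighbours of the interval in its own row and in the row above have the opposite spin. Any maximal interval in the top row of a finite cluster is a cap. On the triangular lattice, we call a cap \emph{regular} if all its neighbours in the row below have the spin of the cap. On the square lattice, we call every cap regular.

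\emph{Step 1: Every $\sigma\in F_n$ has, inside $B_{3n}$, an unstable site or a regular cap of length at most $2n+1$.}
There is a cap contained in $B_n$, which settles the case of the square lattice. On the triangular lattice, note first that a site with four consecutive disagreeing neighbours is simple, whatever the other two spins are, and hence unstable.

After a translation and possibly a global spin flip, consider a cap $\{(1,0),\dots,(\ell,0)\}$ with spin $+1$. Its neighbours in the row below are $b_i:=(i,-1)$, $0\le i\le\ell$. If $\ell=1$, or if $b_0$ or $b_\ell$ has spin $-1$, then an endpoint of the cap has four consecutive disagreeing neighbours. If all $b_i$ have spin $+1$, the cap is regular. In the remaining case, there is a maximal interval $b_i,\dots,b_j$ of spins $-1$ with $1\le i\le j\le\ell-1$. Its neighbours in the row above are $(i,0),\dots,(j+1,0)$, and these have spin $+1$. So this interval is a strictly shorter cap, one row lower and within the same columns. Repeating the argument at most $2n$ times proves the claim.

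\emph{Step 2: Erosion of a regular cap.}
Let $R_\ell$ be the event that $\{(1,0),\dots,(\ell,0)\}$ is a regular cap, and let $z_\ell:=(\ell,0)$. On both lattices:
\begin{itemize}
\item[(i)] if $\sigma\in R_1$, then $z_1$ is unstable;
\item[(ii)] if $\sigma\in R_\ell$ and $\ell\ge2$, then $z_\ell$ is neutral or unstable, and $\sigma^{z_\ell}\in R_{\ell-1}$.
\end{itemize}
Indeed, on the square lattice $z_\ell$ disagrees with its right and upper neighbours, and for $\ell=1$ also with its left neighbour. On the triangular lattice, it has exactly three consecutive disagreeing neighbours if $\ell\ge2$, and exactly four if $\ell=1$.

We work on a torus that is large compared with $\ell$, fix $t$ and write $\mu=\mu_t$. Let $I_\ell$ be the set of pairs $(x,\sigma)$ such that $\sigma$ belongs to the translate of $R_\ell$ by $x$. Let $J_\ell\subseteq I_\ell$ consist of the pairs for which $x+z_\ell$ is neutral. Put $\pi_0:=0$ and
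\begin{gather*}
\pi_\ell:=\frac1N\sum_{(x,\sigma)\in I_\ell}\mu(\sigma),\qquad a_\ell:=\frac1N\sum_{(x,\sigma)\in I_\ell\setminus J_\ell}\mu(\sigma),\\
d_\ell:=\frac1N\sum_{(x,\sigma)\in J_\ell}\Big(\sqrt{\mu(\sigma)}-\sqrt{\mu(\sigma^{x+z_\ell})}\Big)^2.
\end{gather*}
By (i), $J_1$ is empty. By (ii), for $\ell\ge2$ the map $(x,\sigma)\mapsto(x,\sigma^{x+z_\ell})$ sends $J_\ell$ injectively into $I_{\ell-1}$. The triangle inequality for the Euclidean norm gives $\sqrt{\pi_\ell-a_\ell}\le\sqrt{\pi_{\ell-1}}+\sqrt{d_\ell}$, and so
\begin{equation}\label{eq:telescope}
\sqrt{\pi_\ell}\le\sum_{k=1}^\ell\big(\sqrt{a_k}+\sqrt{d_k}\big).
\end{equation}
In a given configuration, a site is the right endpoint of at most one cap. Hence $\sum_{k\le\ell}a_k\le a(t)$ and $\sum_{k\le\ell}d_k\le D(t)$. The Cauchy--Schwarz inequality in \eqref{eq:telescope} now yields
\begin{equation}\label{eq:capbound}
\pi_\ell\le2\ell\,\big(a(t)+D(t)\big).
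\end{equation}

\emph{Step 3: Infinite volume.}
Start the process on the torus from the restriction of $\sigma_0$ to $\{1,\dots,L\}^2$, and let $L\to\infty$. By Lemma~\ref{lem:speed} and translation invariance, for each fixed $t$ we have $\pi_\ell\to\Prob(\sigma_t\in R_\ell)$ and $a(t)\to\Prob(0\text{ is unstable in }\sigma_t)$. From Lemma~\ref{lem:entropy}, \eqref{eq:capbound} and bounded convergence, we get
\begin{equation*}
\int_0^T\Prob(\sigma_t\in R_\ell)\dd t\le\frac{8\ell\log T}{\alpha},\qquad\int_0^T\Prob(0\text{ is unstable in }\sigma_t)\dd t\le\frac{4\log T}{\alpha}.
\end{equation*}
By Step 1, it remains to sum these bounds over the $(6n+1)^2$ positions in $B_{3n}$ and over $\ell\le2n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $K_t$ be the cluster of the origin in $\sigma_t$. Suppose that $K_0\subseteq B_n$ and that the origin keeps its spin, say $+1$, during $[0,T]$. We claim that $K_t\subseteq B_n$ for all $t\le T$.

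As long as this inclusion holds, only flips in $B_{n+1}$ can change $K_t$. There are finitely many of them up to time $T$, and we consider them in order. A flip from $+1$ to $-1$ cannot enlarge the cluster. If a site $x$ flips from $-1$ to $+1$, then it is simple and has at least three neighbours with spin $+1$. Its neighbours with spin $+1$ are connected, so they all lie in a single cluster. If this is not the cluster of the origin, then the latter does not change. Otherwise, the cluster of the origin gains the site $x$ and nothing else, and $x$ has at least three neighbours in $B_n$. A site outside $B_n$ has at most two neighbours in $B_n$, so $x\in B_n$. This proves the claim.

Consequently, $p(T)\le\Prob(K\not\subseteq B_n)+\Prob(\sigma_t\in F_n)$ for every $t\le T$. Averaging over $t\in[0,T]$ and applying Lemma~\ref{lem:clusters} gives \eqref{eq:armbound}.

Independent fair spins form critical site percolation on the triangular lattice, for which $\Prob(K\not\subseteq B_n)=n^{-5/48+o(1)}$ by the main theorem of \cite{LSW}. For $n=\lceil T^{48/197}\rceil$, both terms in \eqref{eq:armbound} are $T^{-5/197+o(1)}$.
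\end{proof}

From now on, we consider Glauber dynamics under the assumptions of Theorem~\ref{thm:glauber}. The law of $\sigma_t$ is symmetric for every $t$. The rates \eqref{eq:rates} are non-decreasing in $k_x$, so the dynamics is attractive. By Harris' theorem (see \cite{Harris} and \cite[Theorem~B17]{Liggett}), an attractive spin system preserves positive association. Thus the law of $\sigma_t$ is positively associated as well.

For a bond percolation process on the square lattice, let $\mathcal C(k,n)$ be the event that an open path crosses $[-k,k]\times[-n,n]$ from left to right. We use \cite[Theorem~1]{KST} with aspect ratio $3$. It provides an increasing homeomorphism $\psi$ of $[0,1]$ such that
\begin{equation}\label{eq:rsw}
\Prob(\mathcal C(3n,n))\ge\psi\big(\Prob(\mathcal C(n,3n))\big),\qquad n\ge1,
\end{equation}
for every positively associated bond percolation process that is invariant under the lattice symmetries. We set
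\begin{equation*}
q:=\big(1-\psi^{-1}(1/2)\big)^4\in(0,1).
\end{equation*}

\begin{lemma}\label{lem:box}
For every sufficiently large $n$, there is a time $t\in[n^5/2,n^5]$ with
\begin{equation*}
\Prob(\sigma_t\equiv-1\text{ on }B_n)=\Prob(\sigma_t\equiv+1\text{ on }B_n)\ge q/2.
\end{equation*}
\end{lemma}
\begin{proof}
Fix any $t$, and declare an edge open if both endpoints have spin $+1$ in $\sigma_t$. This percolation process satisfies the assumptions of \eqref{eq:rsw}. A horizontal crossing of $B_n$ by spins $+1$ and a vertical crossing by spins $-1$ are disjoint events of equal probability. Hence $\Prob(\mathcal C(3n,n))\le\Prob(\mathcal C(n,n))\le1/2$, and \eqref{eq:rsw} gives $\Prob(\mathcal C(n,3n))\le\psi^{-1}(1/2)$.

An open path from $B_n$ to the complement of $B_{3n}$ crosses $[n,3n]\times[-3n,3n]$, or one of its three rotations about the origin, in the short direction. By positive association, none of these four crossings occurs with probability at least $q$. On that event, every cluster of spins $+1$ that meets $B_n$ is contained in $B_{3n}$. Therefore
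\begin{equation*}
\Prob(\sigma_t\equiv-1\text{ on }B_n)\ge q-\Prob(\sigma_t\in F_{3n}).
\end{equation*}
By Lemma~\ref{lem:clusters} with $T=n^5$, there is a $t\in[n^5/2,n^5]$ for which the last probability is at most $C(\log n)/n$. The statement for $+1$ follows by symmetry.
\end{proof}

The next lemma shows that, with high probability, such a box contains each possible early history of a spin in the expected proportion. Let $\mathcal H_s$ be the set of measurable functions from spin trajectories on $[0,s]$ to $[0,1]$. For $f\in\mathcal H_s$, write
\begin{equation*}
f_x:=f\big((\sigma_u(x))_{u\le s}\big),\qquad\bar f_n:=\frac1{|B_n|}\sum_{x\in B_n}f_x.
\end{equation*}

\begin{lemma}\label{lem:average}
For $s\ge1$, $n\ge1$ and $f\in\mathcal H_s$,
\begin{equation*}
\E\big|\bar f_n-\E f_0\big|\le2e^{-s}+Cs^2n^{-\gamma/2}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $r:=\lceil50s\rceil$. Define $g_x$ like $f_x$, but for the process in which only the sites of $x+B_{r-1}$ are updated. By Lemma~\ref{lem:speed}, $\E|f_x-g_x|\le e^{-s}$. It therefore suffices to show that the average of $g_x$ over $B_n$ has variance at most $Cs^4n^{-\gamma}$.

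Let $|x-y|\ge4r$. Given $\sigma_0$, the variables $g_x$ and $g_y$ depend on disjoint sets of clocks and marks. So $\cov(g_x,g_y)=\cov(h_x,h_y)$, where $h_x:=\E[g_x\mid\sigma_0]$ is a $[0,1]$-valued function of the initial spins in $x+B_r$. We bound this covariance by the argument of Newman \cite{Newman}. With $M_x:=\sum_{z\in x+B_r}\sigma_0(z)$, both $M_x+h_x$ and $M_x-h_x$ are increasing functions of $\sigma_0$. Adding the inequalities
\begin{equation*}
\cov(M_x+h_x,M_y-h_y)\ge0,\qquad\cov(M_x-h_x,M_y+h_y)\ge0,
\end{equation*}
we get $\cov(h_x,h_y)\le\cov(M_x,M_y)$. By \eqref{eq:decay}, it follows that
\begin{equation*}
\cov(g_x,g_y)\le Cr^4(1+|x-y|)^{-\gamma}.
\end{equation*}
This bound is trivially true for $|x-y|<4r$ as well. Averaging it over $x,y\in B_n$ completes the proof.
\end{proof}

Combining the last two lemmas, we find that the spin at the origin has a fixed chance of changing sign, whatever its history is, up to a small additive error. Put $b:=31/\gamma$.

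\begin{lemma}\label{lem:step}
There is an $s_*\ge4$ with the following property. For every $s\ge s_*$, there is a time $t=t(s)\in[s^2,s^b]$ such that
\begin{equation*}
\E\big[f_0\,\mathbf 1_{\{\sigma_t(0)\ne\sigma_s(0)\}}\big]\ge\frac q2\,\E f_0-\frac Cs\qquad\text{for all }f\in\mathcal H_s.
\end{equation*}
\end{lemma}
\begin{proof}
Take $n:=\lceil s^{6/\gamma}\rceil$ and let $t$ be given by Lemma~\ref{lem:box}. For large $s$, we have $s^2\le t\le s^b$. For $\varepsilon\in\{-1,+1\}$, let $E_\varepsilon$ be the event that $\sigma_t\equiv\varepsilon$ on $B_n$. Translation invariance and $f\ge0$ give
\begin{align*}
\E\big[f_0\,\mathbf 1_{\{\sigma_t(0)=\varepsilon\}}\big]
&=\E\Big[\frac1{|B_n|}\sum_{x\in B_n}f_x\,\mathbf 1_{\{\sigma_t(x)=\varepsilon\}}\Big]
\ge\E\big[\bar f_n\,\mathbf 1_{E_\varepsilon}\big]\\
&\ge\Prob(E_\varepsilon)\,\E f_0-\E\big|\bar f_n-\E f_0\big|
\ge\frac q2\,\E f_0-\frac Cs,
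\end{align*}
where the last step uses Lemmas~\ref{lem:box} and~\ref{lem:average}. Apply this with $f_0\mathbf 1_{\{\sigma_s(0)=-\varepsilon\}}$ in place of $f_0$, and sum over the two values of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glauber}]
Set $s_0:=\max\{S,s_*\}$ and $s_{j+1}:=t(s_j)$. Then
\begin{equation}\label{eq:times}
s_j\ge4^{j+1},\qquad\log s_j\le b^j\log s_0.
\end{equation}
Let $u_j:=p(s_0,s_j)$ and $\lambda:=1-q/2\in(1/2,1)$. We apply Lemma~\ref{lem:step} at $s=s_j$ to the indicator of the event that there is no flip in $(s_0,s_j]$. This gives $u_{j+1}\le\lambda u_j+C/s_j$. Since $u_0=1$, we conclude from \eqref{eq:times} that
\begin{equation}\label{eq:iteration}
u_j\le\lambda^j\Big(1+C\sum_{i\ge0}(4\lambda)^{-i-1}\Big)\le C\lambda^j.
\end{equation}
If $T<s_0$, then $T<s_*$ and the assertion holds after enlarging $C$. Otherwise, let $j$ be the largest integer with $b^j\log s_0\le\log T$. Then $s_j\le T$, and with $\kappa:=\log(1/\lambda)/\log b$ we obtain
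\begin{equation*}
p(S,T)\le u_j\le C\,b^{-\kappa j}\le C\left(\frac{\log s_0}{\log T}\right)^\kappa\le C\left(\frac{\log S}{\log T}\right)^\kappa.
\end{equation*}
The last assertion follows from $p(T)\le p(2,T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flips}]
Use the times $s_j$ above with $S=2$, and let $N_j$ be the number of indices $i<j$ with $\sigma_{s_{i+1}}(0)\ne\sigma_{s_i}(0)$. Lemma~\ref{lem:step} with $f_0=2^{-N_j}$ gives
\begin{equation*}
\E\,2^{-N_{j+1}}=\E\,2^{-N_j}-\frac12\,\E\big[2^{-N_j}\mathbf 1_{\{\sigma_{s_{j+1}}(0)\ne\sigma_{s_j}(0)\}}\big]\le\Big(1-\frac q4\Big)\E\,2^{-N_j}+\frac C{s_j}.
\end{equation*}
As in \eqref{eq:iteration}, it follows that $\E\,2^{-N_j}\le C(1-q/4)^j$. Choose $\delta>0$ with $2^\delta(1-q/4)<1$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $N_j\ge\delta j$ for all large $j$. The origin flips at least $N_j$ times up to time $s_j$, so the claim follows from \eqref{eq:times}.
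\end{proof}

\end{document}
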